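\documentclass[conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{defi}{Definition}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{fact}{Fact}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\bE}{\mathbb E}
\newcommand{\lk}[1]{\mathsf{#1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Rel}{Rel}

\begin{document}

\title{Secure Source-Channel Wiretapping with Side Information: A Finite Model Whose Optimal Equivocation Is a Noncomputable Number}
\author{Claude}
\date{Autonomous unpublished manuscript}
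\maketitle

\begin{abstract}
Secure transmission of a memoryless source over a wiretap channel, with side information at the receivers, is considered. A single source and a single channel are constructed, with finite alphabets and rational probabilities, whose optimal equivocation rate is a noncomputable real number. For this one model, no finite-letter inner or outer bound is tight, however large its auxiliary alphabets. Reconstruction is lossless, the main channel is noiseless, and the legitimate receiver has no side information. In this regime, the Turing degrees of optimal equivocation rates are exactly the computably enumerable degrees. The result rests on an exact coding theorem: when the eavesdropper sees erased bits and sufficiently rare parity checks, uncoded bit interleaving is optimal among all codes.
\end{abstract}

%======================================================================
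\section{Introduction}

Three sensors observe correlated memoryless sources. One of them (Alice) describes her observation to a second one (Bob) over a channel, and the third one (Eve) overhears the transmission. Bob has a distortion target, and Alice wants Eve's uncertainty about the source to stay as large as possible. The best tradeoff is described by the rate-distortion-equivocation region.

Equivocation as a measure of secrecy goes back to Shannon~\cite{shannon}. The channel part of the problem was solved by Wyner~\cite{wyner} and by Csisz\'ar and K\"orner~\cite{ck}, and the source part by Villard and Piantanida~\cite{vp}. Merhav~\cite{merhav} solved the joint problem when both of Eve's observations are degraded. Villard, Piantanida and Shamai~\cite{vps} gave general inner and outer bounds, and found the region when Bob has the less noisy side information or Eve has the less noisy channel. They also showed that uncoded transmission can beat their digital scheme. In their example, Bob has a noiseless channel and no side information, and he reconstructs a uniform source losslessly at one channel use per symbol. A hybrid scheme followed in~\cite{vps2}, but the general region was left open.

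Algorithmic obstructions are known for channels with memory~\cite{epg,bsp} and for network coding~\cite{li}. Recent preprints obtain them for memoryless capacities as well: see~\cite{qcap}, and~\cite{gnet} with the works it reviews, some of which exhibit individual channels of noncomputable capacity. Like~\cite{qcap}, we use the undecidability of permutation tests, proved by Bowen, Chapman, Lubotzky and Vidick~\cite{bclv,bcv} by strengthening $\mathrm{MIP}^*=\mathrm{RE}$~\cite{mip}.

In this paper, we show that the gap between the bounds of~\cite{vps} cannot be closed, even in the regime of their example and even with a formula designed for one model. A reduction from the halting problem gives one model per machine, and it tolerates a small error in the converse. A single noncomputable value requires a converse with no error at all. Section~\ref{sec:main} states such a converse (Theorem~\ref{th:exact}) and the main result (Theorem~\ref{th:main}). Section~\ref{sec:special} treats two special cases needed later. The theorems are proved in Sections~\ref{sec:exact} and~\ref{sec:proof}, and Section~\ref{sec:disc} discusses their scope.

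\subsection*{Notations}
Let $[n]=\{1,\dots,n\}$, $x_S=(x_i)_{i\in S}$ and $[x]_+=\max(0,x)$. Entropies are in bits, and $h_2$ is the binary entropy function. Matrix norms are Hilbert--Schmidt norms. Products of permutations act from right to left. A $p$-random set contains each index independently with probability $p$. Random index sets are independent of the data, and information quantities are implicitly conditioned on them.

A real number is \emph{lower} (resp.\ \emph{upper}) \emph{semicomputable} if it is the supremum (resp.\ infimum) of a computable sequence of rationals. It is \emph{computable} if it is both.

%======================================================================
\section{Problem Definition and Main Results}
\label{sec:main}

\subsection{Problem Definition}

The setting is that of~\cite{vps}. Alice, Bob and Eve observe $A^n$, $B^n$ and $E^n$, drawn i.i.d.\ from $p(a,b,e)$. The channel $P(y,z|x)$ is memoryless, and all alphabets are finite. An $(n,m)$-code is a stochastic encoder from $A^n$ to $X^m$, together with a decoder $g(Y^m,B^n)$.

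\begin{defi}
The region $\cR^*$ is the set of $(k,D,\Delta)\in\mathbb R_+^3$ such that, for every $\varepsilon>0$, some $(n,m)$-code satisfies
\[
\frac mn\le k+\varepsilon,\qquad \bE\, d(A^n,g(Y^m,B^n))\le D+\varepsilon,\qquad \frac1n H(A^n|E^nZ^m)\ge\Delta-\varepsilon .
\]
\end{defi}

\begin{defi}
A model is \emph{plain} if $A$ is uniform on $\cA$, the channel input alphabet is $\cA$, $Y=X$, $B$ is constant, and $d$ is the mean Hamming distortion. Its \emph{optimal equivocation} is $\Delta^*=\max\{\Delta:(1,0,\Delta)\in\cR^*\}$.
\end{defi}

\begin{defi}
An \emph{erasure model with checks} is a plain model of the following form. We have $\cA=\{0,1\}^{\cK}$, where the finite set $\cK$ of \emph{ports} is divided into \emph{classes} $\cK_1,\dots,\cK_r$, with parameters $1/10\ge p_1>\dots>p_r>0$. A \emph{check} is a set of ports, and its value is the sum modulo~2 of the corresponding bits.

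The variable $E$ discloses each bit of $A$ of class $c$ independently with probability $p_c$. It also discloses the values of a random family of checks, chosen independently of $A$ and of the disclosed positions. Eve knows which bits and checks she receives. The output $Z$ is obtained from $X$ in the same way, with the same $p_c$ and possibly another law for the checks. The checks are \emph{$\eta$-rare} if, on each side, each port lies in a disclosed check with probability at most $\eta$.
\end{defi}

An \emph{interleaver} of length $n$ is a permutation $\pi$ of $[n]\times\cK$ that preserves classes. It defines the code $X_{\pi(v)}=A_v$, whose equivocation $H(A^n|E^nZ^n)$ is denoted by $\Psi(\pi)$.

\subsection{Main Results}

The first theorem identifies optimal codes. It is proved in Section~\ref{sec:exact}.

\begin{theo}[Optimality of Interleaving]
\label{th:exact}
For all $p_1,\dots,p_r$ as above, there is $\bar\eta>0$ such that every erasure model with these parameters and $\bar\eta$-rare checks satisfies
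\[
\Delta^*=\sup_{n}\max_{\pi}\ \frac1n\Psi(\pi).
\]
\end{theo}

The second theorem writes any computably enumerable set into one optimal equivocation. It is proved in Section~\ref{sec:proof}.

\begin{theo}[Noncomputable Equivocation]
\label{th:main}
For every computably enumerable set $\cH$ of positive integers, there are a plain model with rational probabilities, rationals $a$ and $b>0$, and a computable strictly increasing sequence of integers $(t_e)$, such that
\[
\Delta^*=a+b\sum_{e\in\cH}2^{-t_e}.
\]
In particular, if $\cH$ is the halting set, then $\Delta^*$ is not computable.
\end{theo}

Call a region \emph{finite-letter} if it is defined by the existence of a joint distribution on fixed finite alphabets satisfying finitely many non-strict inequalities between computable continuous functions of this distribution and of $(k,D,\Delta)$. Entropies, distortions and Markov conditions are allowed. This covers the bounds of~\cite{vps} and their extensions to any fixed number of letters, with any finite sizes for the auxiliary alphabets.

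\begin{coro}
\label{cor}
For the model associated with the halting set:
\begin{enumerate}
\item every finite-letter inner bound is strictly smaller than $\cR^*$, and every finite-letter outer bound is strictly larger, already at $(k,D)=(1,0)$;
\item no computable function of $j$ bounds the length that a bijective code needs to come within $1/j$ of $\Delta^*$.
\end{enumerate}
Moreover, the Turing degrees of $\Delta^*$ over all plain models with rational probabilities are exactly the computably enumerable degrees.
\end{coro}

\begin{IEEEproof}
By Proposition~\ref{prop:bij} below, $\Delta^*$ is lower semicomputable for every such model, so its degree is computably enumerable. The number in Theorem~\ref{th:main} has the degree of $\cH$. For the halting set, it is therefore not upper semicomputable. By compactness and a search over finer and finer grids, the largest $\Delta\le\log|\cA|$ allowed at $(1,0)$ by a finite-letter region is upper semicomputable. This gives the first claim. A computable bound on the length would make $\Delta^*$ computable by exhaustive search.
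\end{IEEEproof}

\subsection{Coding Scheme Based on Interleaving}

For a block of length $n$, let $N_c=n|\cK_c|$ and $\omega_c=(1-p_c)^2$. Let $S$ and $T$ be the sets of disclosed source and channel bits, and let $\Lambda$ be the set of disclosed checks on both sides.

Given a matching $M$ between source bits and channel bits, attach a binary variable to each pair. Each check defines a linear form, namely the sum of the variables of the pairs that meet it. Let $\rk(M)$ be the rank of the forms defined by $\Lambda$. An interleaver is a perfect matching, and the pairs that Eve does not see directly form the set $\pi_{S,T}=\pi\cap(S^{\mathrm c}\times T^{\mathrm c})$. Hence
\begin{equation}
\label{eq:psi}
\Psi(\pi)=\sum_c\omega_cN_c-\bE\rk(\pi_{S,T}).
\end{equation}
Alice thus gains by making Eve's checks linearly dependent.

%======================================================================
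\section{Special Cases of Interest}
\label{sec:special}

In this section and the next one, $A,X,E,Z$ denote whole blocks.

\subsection{Bob Has a Noiseless Channel and No Side Information}

\begin{prop}
\label{prop:bij}
In a plain model, $\Delta^*$ is the supremum of $\frac1nH(A|EZ)$ over all $n$ and all bijective encoders of $\cA^n$.
\end{prop}

\begin{IEEEproof}
Bijections are lossless. Conversely, take a code for $(1,0,\Delta)$ with tolerance $\varepsilon$, and write $o(n)$ for terms whose ratio to $n$ vanishes with $\varepsilon$. Append ignored source letters or constant channel inputs, so that $m=n$. This loses $o(1)$ in equivocation rate. Fano's inequality gives $H(A|X)=o(n)$. Hence $H(X|A)=o(n)$ and $\theta=n\log|\cA|-H(X)=o(n)$.

By Marton's inequality~\cite{marton}, $X$ can be coupled with a uniform vector that differs from it in at most $\sqrt{n\theta}$ letters on average. The channel outputs can be coupled to agree on all other letters. Replacing $X$ by this vector changes $H(X|A)$ and $H(A|EZ)$ by $o(n)$. Now
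\[
H(A|EZ)\le H(AX|EZ)=H(X|A)+\big[H(A)+H(E|A)+H(Z|X)-H(EZ)\big].
\]
On couplings with uniform marginals, the bracket is a convex function. By Birkhoff's theorem it is maximized by a bijection, for which it equals the equivocation.
\end{IEEEproof}

\subsection{Eve Sees Only Erased Bits}

Fix a bijection. For $a,b\in[0,1]^r$, let $S$ and $T$ contain each bit of class $c$ independently with probabilities $a_c$ and $b_c$, and put
\[
\delta(a,b)=\sum_cN_ca_cb_c-I(A_S;X_T).
\]
Let $p=(p_1,\dots,p_r)$, and let $u^c$ be the vector with $c$-th entry $p_c$ and all other entries zero. Write $\delta=\delta(p,p)$. For $a=b=p$,
\begin{equation}
\label{eq:base}
H(AX|A_SX_T)=\sum_c\omega_cN_c-\delta .
\end{equation}

\begin{prop}
\label{prop:classes}
We have $\delta\ge0$, so that $\Delta^*=\sum_c\omega_c|\cK_c|$ when there are no checks. Moreover, $\delta(u^c,u^c)=O(\delta)$ for every $c$, with a constant depending only on $p$.
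\end{prop}

\begin{IEEEproof}
The bits $A_i$ are independent. For any variable $F$, the chain rule gives Shearer's inequality in the form
\begin{equation}
\label{eq:shearer}
I(A_S;F)\le\sum_i\Pr\{i\in S\}\,I(A_i;F|A_1,\dots,A_{i-1}).
\end{equation}
Order the bits by class, and apply this to $A$ and then to $X$. If $a$ and $b$ have nonincreasing entries, and $a_{r+1}=b_{r+1}=0$, we get
\[
I(A_S;X_T)\le\sum_{c,c'}(a_c-a_{c+1})(b_{c'}-b_{c'+1})\,I(A^{\le c};X^{\le c'})\le\sum_cN_ca_cb_c ,
\]
where $A^{\le c}$ collects the first $c$ classes. Thus $\delta(a,b)\ge0$ for such vectors. Interleavers have $\delta=0$.

The map $S\mapsto I(A_S;F)$ is supermodular. Hence $\delta(a,b)$ is concave in each argument along directions with nonnegative entries. Choose $s\in(0,1)$ such that all the vectors $p\pm s(p-u^c)$ are nonincreasing. Let $p^c=p+s(p-u^c)$, so that $(1+s)p=p^c+su^c$.

For nonincreasing $b$, concavity gives $\delta(u^c,b)\le(1+1/s)\,\delta(p,b)$, and supermodularity gives $\sum_c\delta(u^c,b)\ge\delta(p,b)\ge0$. Therefore $|\delta(u^c,b)|=O(\delta(p,b))$. Concavity also gives $\delta(p,p^c)\le2\delta$. Finally,
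$s\,\delta(u^c,u^c)\le(1+s)\,\delta(u^c,p)-\delta(u^c,p^c)=O(\delta)$.
\end{IEEEproof}

%======================================================================
\section{Proof of Theorem~\ref{th:exact} (Optimality of Interleaving)}
\label{sec:exact}

We show that a code with deficit $\delta$ is within $O(\delta)$ of an interleaver. It can then gain only $O(\eta\delta)$ from the checks, which does not repay the deficit. The linear dependence on $\delta$ is essential.

This is a stability statement in the spirit of~\cite{fkn,efky}. Its proof uses the decoupling effect of random observations~\cite{montanari}, and a majority argument as in~\cite{blr}.

\subsection{The Effect of One Noisy Observation}

Bits now take the values $\pm1$. A bit of mean $m$ has entropy $h(m)=1-\varphi(m)$, where
\[
\varphi(m)=1-h_2\Big(\frac{1+m}2\Big)=\sum_{l\ge1}\gamma_lm^{2l},\qquad \gamma_l=\frac1{2l(2l-1)\ln2},\qquad\sum_l\gamma_l=1 .
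\]
Let $\tilde X_j$ be $X_j$ flipped independently with probability $1/4$. Put $\kappa=\varphi(1/2)=0.188\ldots$ and $\chi(m)=\varphi(m/2)-\kappa\varphi(m)$. If $X_j$ has mean $m$, then $I(X_j;\tilde X_j)=\kappa h(m)-\chi(m)$. We have
\[
\chi(m)=m^2\sum_{l\ge2}\gamma_l(\kappa-4^{-l})(1-m^{2l-2}),\qquad h(m)-(1-m^2)=m^2\sum_{l\ge2}\gamma_l(1-m^{2l-2}).
\]
Since $\kappa-1/16>1/8$ and $\gamma_l\ge\gamma_{l-1}/6$, it follows that
\begin{equation}
\label{eq:chi}
8\chi(m)\ \ge\ h(m)-(1-m^2)\ \ge\ m^2h(m)/6\ \ge\ m^2(1-m^2)/6 .
\end{equation}

\begin{lemma}
\label{lem:step}
There are absolute constants $c_0,C_0>0$ and a convex function $\Phi\ge\varphi$ on $[-1,1]$, equal to $\varphi$ on $[-0.9,0.9]$, with the following property. Let $(A_i)$ and $(X_j)$ be finite families of bits with any joint law. Put $\alpha_i=\bE A_i$, $m_j=\bE X_j$, $c_{ij}=\Cov(A_i,X_j)$ and $g_{ij}=\bE\,\Phi(\bE[A_i|\tilde X_j])-\Phi(\alpha_i)$. Then there is a matching $M$, whose pairs have $|c_{ij}|>0.9$, such that
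\[
\sum_{i,j}g_{ij}\le\kappa\sum_j\Var X_j-c_0\cost(M)+C_0\err ,
\]
where
\begin{align*}
\cost(M)&=\sum_{j\text{ unmatched}}\Var X_j+\sum_{(i,j)\in M}(1-|c_{ij}|),\\
\err&=\sum_jm_j^2(1-m_j^2)+\sum_{i\ne i'}\Cov(A_i,A_{i'})^2+\sum_{j\ne j'}\Cov(X_j,X_{j'})^2 .
\end{align*}
\end{lemma}

\begin{IEEEproof}
\emph{One pair.} Drop the indices. For bits, $|c|$ is at most each of the two variances. Let $Y=\bE[X|A]$, so that $\Var Y=c^2/(1-\alpha^2)$ if $|\alpha|<1$. Taylor's formula gives
\[
I(A;\tilde X)=\bE\varphi(Y/2)-\varphi(m/2)=\bE\big[(Y-m)^2\theta(Y,m)\big],
\]
where $\theta$ is smooth on $[-1,1]^2$ and $\theta(y,0)=\varphi(y/2)/y^2\le\kappa-\gamma_2(1-y^2)/16$. With probability at least $1/2$, we have $|Y-m|=|c|/(1+|\alpha|)$. So there are absolute constants $\lambda\in(0,1)$ and $C$ such that
\begin{equation}
\label{eq:weak}
I(A;\tilde X)\le(\kappa+C|m|)\Var Y-2\lambda c^2\qquad\text{if }|m|\le0.05\text{ and }|c|\le0.9 .
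\end{equation}

Define $\Phi_L$ by $\Phi_L(0)=\Phi_L'(0)=0$ and $\Phi_L''=\min(\varphi'',L)$, and let $\Phi(x)=\Phi_L(x)+\lambda[|x|-0.9]_+^2$. Fix $L\ge1$ so large that $\Phi_L=\varphi$ on $[-0.95,0.95]$ and $\Phi\ge\varphi$ everywhere. The function $\varphi-\Phi_L$ is convex, and $\Var\bE[A|\tilde X]\le c^2/3$. Therefore
\[
g\le I(A;\tilde X)+\lambda c^2/3\qquad\text{and}\qquad g\le Lc^2 .
\]
Put $\tau=\kappa/(2L)$, $\bar m=\min(0.05,\lambda\tau/(2C))$, $\kappa_1=\kappa-\lambda\tau$, $v=\max(1-\alpha^2,\tau)$ and $r=c/\sqrt v$. Call the pair \emph{strong} if $|c|>0.9$. Then:
\begin{enumerate}
\item[(a)] $g\le Lr^2$ in all cases;
\item[(b)] $g\le\kappa_1r^2$ if $|m|\le\bar m$ and the pair is not strong;
\item[(c)] $g\le\kappa(r^2+m^2)$ and $r^2\le|c|$ if $|m|\le\bar m$ and the pair is strong.
\end{enumerate}
For (b), use~\eqref{eq:weak} when $1-\alpha^2\ge\tau$, and $g\le L\tau r^2=\kappa r^2/2$ otherwise. In case (c), $|\alpha|<0.32$, and observing $\tilde X$ moves the mean of $A$ by less than $0.52$. Hence $g=I(A;\tilde X)\le\kappa\,\bE Y^2$.

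\emph{Orthogonalization.} In $L^2$, let $x_j=X_j-m_j$. Complete each $(A_i-\alpha_i)/\sqrt{v_i}$ to a unit vector $a_i$ by adding a component in a new orthogonal direction. Then $\langle a_i,x_j\rangle=r_{ij}$, and the Gram matrix $G$ of the $a_i$ satisfies $\|G-I\|^2\le\err/\tau^2$. By polar decomposition, there are orthonormal vectors $e_i$, in a larger space if needed, with $a_i=\sum_l(G^{1/2})_{il}e_l$. Thus
\[
\sum_i\|a_i-e_i\|^2=\|G^{1/2}-I\|^2=O(\err).
\]
Let $U=(u_{ij})$ with $u_{ij}=\langle e_i,x_j\rangle$, and let $d_j=\sum_i(r_{ij}-u_{ij})^2$. Bessel's inequality gives $U^{\top}U\preceq I+F$, where $F$ is the off-diagonal part of the covariance matrix of $(X_j)$. By Weyl's monotonicity, the positive part of $UU^{\top}-I$ has norm at most $\|F\|$. Since $(\sqrt x-1)^2\le|x-1|$,
\[
\sum_jd_j=\operatorname{tr}\big((G^{1/2}-I)^2UU^{\top}\big)\le\|G-I\|^2+\|G-I\|\,\|F\|=O(\err).
\]

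\emph{Summation.} Call $j$ \emph{bad} if $|m_j|>\bar m$, or if its component in the graph of strong pairs has more than one edge. Two bits that form strong pairs with a third one have covariance at least $0.81-0.19$ in absolute value. An index of the second kind either shares a neighbor with another $j'$, or is the only neighbor of two indices $i,i'$. Hence $\sum_{j\text{ bad}}\Var X_j=O(\err)$.

Let $M$ consist of the strong pairs whose index $j$ is not bad. Fix $\kappa_2\in(\kappa_1,\kappa)$, and note that $\kappa_1(y+z)^2\le\kappa_2y^2+O(z^2)$. If $j$ is bad, (a) gives $\sum_ig_{ij}\le2L(\Var X_j+d_j)$. If $j$ is neither bad nor matched, (b) gives $\sum_ig_{ij}\le\kappa_2\Var X_j+O(d_j)$. If $(i,j)\in M$, then
\[
\Big(\sum_{l\ne i}u_{lj}^2\Big)^{1/2}\le\|x_j-r_{ij}e_i\|\le(\Var X_j-r_{ij}^2)^{1/2}+\|a_i-e_i\| ,
\]
so (b) and (c) give
\[
\sum_lg_{lj}\le\kappa\Var X_j-(\kappa-\kappa_2)(1-|c_{ij}|)+O\big(m_j^2+d_j+\|a_i-e_i\|^2\big).
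\]
Here $m_j^2\le2m_j^2(1-m_j^2)$. Summing over $j$ proves the lemma with $c_0=\kappa-\kappa_2$.
\end{IEEEproof}

\subsection{Linear Stability}

\begin{lemma}
\label{lem:stab}
Fix $p\in(0,1/10]$ and $\omega=(1-p)^2$. Let $A$ and $X$ each be uniform on $\{\pm1\}^N$, with any joint law. Let $S,T$ be independent $p$-random sets, $W=(S,T,A_S,X_T)$, and $\delta=p^2N-I(A_S;X_T)$.

There are a variable $R$ independent of $(A,X,S,T)$, a matching $M\subset S^{\mathrm c}\times T^{\mathrm c}$ determined by $(W,R)$, and a perfect matching $\pi$ determined by $(A,X)$, such that
\[
\bE|M|\le\omega N+O(\delta),\qquad H(V|WR)=O(\delta),\qquad\bE|M\,\triangle\,\pi_{S,T}|=O(\delta).
\]
Here $V$ lists the unmatched bits of $A$ and $X$, and the products $A_i\cdot X_j$ for $(i,j)\in M$. The constants depend only on $p$.
\end{lemma}

\begin{IEEEproof}
\emph{Step 1: Interpolation.} For the moment, let $S,T,P$ be independent random sets of densities $a,b,t$, and let $W_{abt}=(S,T,P,A_S,X_T,\tilde X_P)$. Write $\alpha_i$ and $m_j$ for the means of $A_i$ and $X_j$ given $W_{abt}$. Put $\nu=(1-a)(1-b)N$ and
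\[
\rho(a,b,t)=a\big(b+(1-b)\kappa t\big)N-I(A_S;X_T\tilde X_P).
\]
By~\eqref{eq:shearer} and data processing, $\rho\ge0$. Differentiating with respect to the inclusion probability gives
\begin{equation}
\label{eq:der}
\sum_iH(A_i|W_{abt})=(1-\kappa t)\nu+(1-a)\,\partial_a\rho,\qquad
\sum_{i\ne i'}I(A_i;A_{i'}|W_{abt})=-(1-a)^2\,\partial_a^2\rho .
\end{equation}
Since $H(X_T|\tilde X_P)=b(1-\kappa t)N$, the same identities hold with $(X,b)$ in place of $(A,a)$. In particular, $\rho$ is concave in $a$ and in $b$.

A nonnegative concave function $f$ on $[0,1]$ satisfies $f\le f(p)/p$, and $|f'|\le4\max f/p$ on $[p/4,p]$. Hence $\rho(a,b,0)=O(\delta)$ everywhere, and $\sum_jH(X_j|W_{ab0})=\nu+O(\delta)$ for $b\in[p/4,p]$. For such $b$, enlarge $P$ to a set $P'$ of density $t'\ge t$. Then
\begin{align*}
\rho(a,b,t')-\rho(a,b,t)&=I(X;\tilde X_{P'\setminus P}|W_{abt})-\kappa(t'-t)\nu\\
&\le\bE\sum_{j\in P'\setminus P}\big(\kappa h(m_j)-\chi(m_j)\big)-\kappa(t'-t)\nu
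\ \le\ O(\delta)-\bE\sum_{j\in P'\setminus P}\chi(m_j).
\end{align*}
The last step bounds the entropy of $X_j$ by its value at $t=0$. Taking $t=0$ and $b=p$, and using concavity in $b$, we get $\rho=O(\delta)$ on $[0,1]^3$. Taking $t'=1$ then gives, for $a,b\in[p/4,p]$,
\begin{equation}
\label{eq:fair}
\bE\sum_{j\notin P}\chi(m_j)=O(\delta)\ \text{ for all }t,\qquad\text{and by symmetry}\quad\bE\sum_i\chi(\alpha_i)=O(\delta)\ \text{ at }t=0 .
\end{equation}

\emph{Step 2: A first matching.} Let $(a,b,t)$ range over the box $[p/4,p/3]^2\times[0,p/3]$. Apply Lemma~\ref{lem:step} to the conditional law of $(A_i)_i$ and $(X_j)_{j\notin P}$ given $W_{abt}$, and call the matching $M_0$.

By Pinsker's inequality, the squared covariance of two bits is at most $2\ln2$ times their mutual information. Integrate the second derivatives in~\eqref{eq:der}, and use~\eqref{eq:chi} and~\eqref{eq:fair}. This shows that the average of $\bE\err$ over the box is $O(\delta)$. Moreover, the conditional variances of the $X_j$, $j\notin P$, have expected sum at most $(1-t)\nu+O(\delta)$. So $\Gamma(t)=\bE\sum_i\Phi(\alpha_i)$ satisfies
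\[
(1-t)\Gamma'(t)=\bE\sum_i\sum_{j\notin P}g_{ij}\le\kappa(1-t)\nu+O(\delta)-c_0\,\bE\cost(M_0)+C_0\,\bE\err .
\]

On the other hand, by~\eqref{eq:der}, $\bE\sum_i\varphi(\alpha_i)$ increases by $\kappa t\nu+O(\delta)$ between times $0$ and $t$. The indices with $|\alpha_i|>0.9$ at time $0$ contribute at most their initial entropy, whose total is $O(\delta)$ by~\eqref{eq:chi} and~\eqref{eq:fair}. Their contribution to the increase of $\Gamma$ is nonnegative, by convexity. For the other indices, $\Phi=\varphi$ initially and $\Phi\ge\varphi$ afterwards. Hence $\Gamma(t)-\Gamma(0)\ge\kappa t\nu-O(\delta)$.

Comparing the two bounds, we find a point of the box where $\bE\cost(M_0)=O(\delta)$. Fix it, and denote its observation by $W_0$ and its sets by $S_0,T_0,P$. Since $|c_{ij}|\le\Var X_j$, we have $\bE|M_0|\le(1-t)\nu+O(\delta)$. Let $s_{ij}$ be the sign of $c_{ij}$. The Cauchy--Schwarz inequality gives $|\alpha_im_j|+|c_{ij}|\le1$, and therefore
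\[
\Pr\{A_i\ne s_{ij}X_j\,|\,W_0\}\le1-|c_{ij}| .
\]

\emph{Step 3: Return to Eve's observation.} Enlarge $S_0$ and $T_0\cup P$ to $p$-random sets $S$ and $T$, by adding indices independently. Then $W_0$ can be produced from $W$ and an independent variable $R$, by thinning and adding noise. Let $M=M_0\cap(S^{\mathrm c}\times T^{\mathrm c})$. Each pair of $M_0$ survives with probability $\omega N/((1-t)\nu)$, so $\bE|M|\le\omega N+O(\delta)$.

For the rest of this step, means, variances and entropies of bits refer to the conditional law given $(W,R)$. Let $\epsilon_{ij}$ be the conditional probability that $A_i\ne s_{ij}X_j$, so that $\bE\sum_{M_0}\epsilon_{ij}=O(\delta)$. An index $j\notin T$ that is unmatched in $M$ was either unmatched in $M_0$, or has its partner in $S$. In the second case $\Var X_j\le4\epsilon_{ij}$. Hence the unmatched $X_j$ have expected total variance $O(\delta)$.

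By~\eqref{eq:chi}, \eqref{eq:der} and~\eqref{eq:fair}, both $\bE\sum_i\Var A_i$ and $\bE\sum_j\Var X_j$ equal $\omega N+O(\delta)$. On matched pairs, $|\Var A_i-\Var X_j|\le4\epsilon_{ij}$. So the unmatched $A_i$ also have expected total variance $O(\delta)$, and
\[
\bE\sum_{M}m_j^2=\bE|M|-\bE\sum_M\Var X_j=O(\delta).
\]
By~\eqref{eq:chi} and~\eqref{eq:fair} again, the expected sum of the entropies of the unmatched bits is $O(\delta)$.

For $(i,j)\in M$, write $H(A_i\cdot X_j)=H(A_i|X_j)+I(X_j;A_i\cdot X_j)$. Since $\varphi(x)\le x^2$, the last term is at most the second moment of $\bE[X_j|A_i\cdot X_j]$, which is at most $3\epsilon_{ij}+4m_j^2$. For the first term, fix $W_0$ and $(i,j)\in M_0$. The index $j$ is added to $T$ with some probability $q\ge p/3$, independently of everything else. Thus
\[
\bE\big[\mathbf 1\{i\notin S,\,j\notin T\}\,H(A_i|X_j)\,\big|\,W_0\big]=\frac{1-q}q\,\bE\big[\mathbf 1\{i\notin S,\,j\in T\}\,H(A_i)\,\big|\,W_0\big].
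\]
On the right, $i$ is unmatched in $M$, so these terms have expected sum $O(\delta)$. This proves $H(V|WR)=O(\delta)$.

\emph{Step 4: A matching that does not depend on $S$ and $T$.} Keep $(A,X)$, and repeat the construction with independent $S',T',R'$. This gives $W',M',V'$. The pair $(W,W')$ discloses bits with density $p'=1-\omega$, so
\[
H(AX|WW'RR'VV')\ge(1-p')^2N-\rho(p',p',0)-O(\delta)=\omega^2N-O(\delta).
\]
Let $F$ be the set of pairs of $M$ that avoid $S'$ and $T'$, and define $F'$ symmetrically. Under the above conditioning, a bit is known unless both $F$ and $F'$ cover it, and the product along each edge of $F\cup F'$ is known. So the only uncertain components are the common edges, which form $M\cap M'$, and alternating cycles with at least two edges of $F$. Each carries at most one bit. The entropy is thus at most $\frac12\bE(|F|+|M\cap M'|)$. As $\bE|F|=\omega\,\bE|M|$, we get $\bE|M\cap M'|\ge\omega^2N-O(\delta)$.

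For each pair $e$, let $z_e=\Pr\{e\in M|A,X\}\le\omega$. Then
\[
\bE\sum_ez_e(\omega-z_e)=\omega\,\bE|M|-\bE|M\cap M'|=O(\delta),
\]
and also $\bE|M|\ge\omega N-O(\delta)$. The pairs with $z_e>1/2$ form a matching $M^+$. Since $\omega\ge0.81$, both $\bE\sum_{e\in M^+}(\omega-z_e)$ and $\bE\sum_{e\notin M^+}z_e$ are $O(\delta)$. Their sum is $\bE|M\triangle M^+_{S,T}|$. It follows that $\bE|M^+|\ge N-O(\delta)$, and any completion $\pi$ of $M^+$ has the required property.
\end{IEEEproof}

\subsection{End of Proof}

By Proposition~\ref{prop:bij}, it suffices to consider a bijection. Let $\delta$ be its deficit in~\eqref{eq:base}. Apply Lemma~\ref{lem:stab} within each class, where the deficit is $O(\delta)$ by Proposition~\ref{prop:classes}. Let $W,R,M,V,\pi$ collect the resulting objects over all classes.

Given $(W,R,V)$, the pair $(A,X)$ is equivalent to the vector $\xi$ of matched source bits, indexed by $M$. By~\eqref{eq:base},
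\[
\bE|M|-H(\xi|WRV)=\bE|M|-H(AX|W)+H(V|WR)=O(\delta).
\]
Let the checks be $\eta$-rare, let $Q$ be the disclosed check values, and let $J\subset M$ be the set of pairs that meet a disclosed check. For fixed $(W,R,V,\Lambda)$, the vector $Q$ is an affine function of $\xi_J$ of rank $\rk(M)$. Its entropy is therefore at least
\[
\rk(M)-\big(|J|-H(\xi_J)\big)\ \ge\ \rk(M)-\sum_{e\in J}\big(1-H(\xi_e|\xi_{<e})\big).
\]
Each pair meets a disclosed check with probability at most $2\eta$, and $\Lambda$ is independent of $(A,X,W,R)$. Hence $H(Q|W\Lambda)\ge\bE\rk(M)-O(\eta\delta)$.

Adding or deleting a pair changes the rank by at most one, and only if the pair meets a disclosed check. So $\bE\rk(M)\ge\bE\rk(\pi_{S,T})-O(\eta\delta)$. The random interleaver $\pi$ is independent of $(S,T,\Lambda)$. By~\eqref{eq:psi} and~\eqref{eq:base},
\[
H(A|EZ)=H(AX|W)-H(Q|W\Lambda)\le\max_{\pi'}\Psi(\pi')-\delta+O(\eta\delta).
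\]
The constant depends only on $p_1,\dots,p_r$, so the last two terms have a nonpositive sum for small $\eta$. \hfill$\blacksquare$

%======================================================================
\section{Proof of Theorem~\ref{th:main} (Noncomputable Equivocation)}
\label{sec:proof}

We first build one finite system of local rules whose optimal reward encodes $\cH$, and in which each violated rule yields only a bounded gain. We then design checks that evaluate words in permutations, and finally express the rules by such words.

\subsection{A Finite System of Local Rules}

A \emph{test} consists of words $u_1,\dots,u_q$ in generators $s_1,\dots,s_r$ and their inverses, and a family $\mathcal D$ of subsets of $[q]$. A \emph{finite action} assigns to the generators permutations of a finite nonempty set. A point $y$ \emph{passes} if $\{l:u_ly=y\}\in\mathcal D$. The following is the only deep external result that we use.

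\begin{fact}[{\cite[Thms.~7.3 and~7.4]{bclv}, \cite[Thm.~2.31]{bcv}}]
\label{fact}
An algorithm maps each Turing machine to a test and a rational $\lambda>0$ with the following property. If the machine halts, then all points pass in some finite action. Otherwise, at least a fraction $\lambda$ of the points fail in every finite action.
\end{fact}

In~\cite{bclv}, one of finitely many challenges is drawn at random; see also the formulation in~\cite[Prop.~2]{qcap}. Requiring all challenges of positive probability gives the form above.

A \emph{local system} consists of finitely many generators, a finite set $\Sigma$ of colors, some of them \emph{rewarded}, a finite set $\cU$ of words containing the empty word $\emptyset$, a set of allowed \emph{views} $\gamma\in\Sigma^{\cU}$, and a finite set of words $\Rel(\gamma)$ for each allowed view. A \emph{configuration} of size $n$ is an action on $[n]$ together with a coloring. The view of $i$ lists the colors of the points $ui$, $u\in\cU$. The point $i$ is a \emph{defect} unless its view $\gamma$ is allowed and all words of $\Rel(\gamma)$ fix $i$.

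\begin{prop}
\label{prop:local}
For every computably enumerable $\cH$, there are a local system, an integer $C\ge1$ and a computable strictly increasing sequence $(t_e)$ such that, with $\alpha=C^{-1}\sum_{e\in\cH}2^{-t_e}$:
\begin{enumerate}
\item every configuration of size $n$ with $d$ defects has at most $\alpha n+O(d)$ rewarded points;
\item there are configurations without defects whose fraction of rewarded points tends to $\alpha$.
\end{enumerate}
\end{prop}

The proof borrows two ideas from the theory of tilings: computation tableaux~\cite{robinson}, and the coding of a real number by levels of geometrically decreasing density~\cite{hm}.

\begin{IEEEproof}
Apply Fact~\ref{fact} to a machine that halts exactly when $e\in\cH$. This gives test number $e$, with gap $\lambda_e$. In each of its words, replace $s_z^{\pm1}$ by $\lk U^{-z}\lk J^{\pm1}\lk U^z$. List the resulting \emph{moves} $\lk U^{\pm1},\lk J^{\pm1}$ in their order of application, and put a mark $\mathrm{stop}_l$ after the word $u_l$. This yields a program $x_0,\dots,x_L$, where $L=L_e$.

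Let a fixed machine compute these data for $e=1,2,\dots$, idling for at least $9^{2L_e+2}/\lambda_e$ steps in stage $e$. Let $t_e$ be the time at which stage $e$ ends. Given $t$, one can decide in time polynomial in $t$ whether $t=t_e$ for some $e$, and if so produce test $e$ and its program.

\emph{Step 1: Rules with unbounded labels.} A \emph{structure} is a finite set of nodes labeled by strings, with links of types $\lk C_1,\lk C_2,\lk N,\lk R,\lk U,\lk J,\lk Q$. The links of each type form a partial injection. Each label contains a level $t\ge0$, written in unary, and is of one of two kinds.

A \emph{tree node} has a side in $\{1,2\}$ and may be rewarded. If $t\ge1$, its links $\lk C_1$ and $\lk C_2$ must lead to tree nodes of level $t-1$, with sides $1$ and $2$. It may be rewarded only if $t=t_e$ for some $e$. In that case $\lk N$ must lead to a root, as defined next, of level $t$ and position $1$.

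A \emph{test node} has a level $t=t_e$, coordinates $(z,j)\in\{0,\dots,r\}\times\{0,\dots,L\}$, a set $\Theta\in\mathcal D$, and a ternary digit. It is a \emph{root} if $z=j=0$, and it then has a position in $[t]$. The requirements are as follows.
\begin{itemize}
\item At a root of position $i<t$, the link $\lk N$ leads to a root of level $t$ and position $i+1$.
\item All links of types $\lk R,\lk U,\lk J,\lk Q$ at the node, in either direction, lead to test nodes of the same level.
\item The link $\lk R$ adds $(0,1)$ to the coordinates and keeps $\Theta$. The link $\lk U$ adds $(1,0)$, and $\lk J$ keeps the coordinates. These links exist in both directions, and $\lk{RU}=\lk{UR}$ and $\lk{RJ}=\lk{JR}$ hold at the node, whenever the coordinates permit.
\item At coordinates $(0,j)$ there is an outgoing link $\lk Q$. It is a loop if $j=0$ or if $x_{j-1}$ is a stop. If $x_j$ is a move, then $\lk{QR}=\lk R\,x_j\lk Q$ holds at the node. If $x_j=\mathrm{stop}_l$, then $\lk Q$ is a loop when $l\in\Theta$, and it leads to a node with a different digit when $l\notin\Theta$.
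\end{itemize}
A node is \emph{faulty} if its label is malformed or one of its requirements fails. Each requirement either concerns the labels of a node and its neighbors, or says that a walk of bounded length exists and is closed.

\emph{Step 2: Upper bound for structures.} Let $n_t$ and $d_t$ count the tree nodes and the faulty nodes of level $t$. Then $n_t\le n_{t-1}/2+d_t$, so
\[
\sum_{e\in\cH}n_{t_e}\le n_0\sum_{e\in\cH}2^{-t_e}+2\sum_td_t .
\]

Now let $t=t_e$ with $e\notin\cH$, and let $Y$ be the set of roots of level $t$. The walks $\lk U^{-z}\lk J\lk U^z$ define partial injections of $Y$. Extend them to permutations $s_z$.

Suppose that no faulty node lies within distance $2L+2$ of $y\in Y$, along links $\lk R,\lk U,\lk J,\lk Q$. By induction on $j$, we have $\lk Q\lk R^jy=\lk R^jvy$, where $v$ is the product of the moves since the last stop before position $j$. At $\mathrm{stop}_l$, injectivity of $\lk R$ shows that $u_ly=y$ exactly when $l\in\Theta$. So $y$ passes.

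For any other root, the nearest faulty node has level $t$. Degrees are at most $8$, so Fact~\ref{fact} gives $\lambda_e|Y|\le9^{2L+2}d_t$. Hence $|Y|\le t\,d_t$. The $\lk N$-paths from the rewarded nodes of level $t$ are disjoint, and each one meets a faulty node or contains $t$ roots. So there are at most $2d_t$ such nodes. Altogether,
\begin{equation}
\label{eq:struct}
\#\{\text{rewarded nodes}\}\le n_0\sum_{e\in\cH}2^{-t_e}+4\,\#\{\text{faulty nodes}\}.
\end{equation}

\emph{Step 3: Structures without faults.} Let $\cH'\subset\cH$ be finite. Take a forest of sufficiently high complete binary trees, with a sufficiently divisible number $n_0$ of leaves. For each $e\in\cH'$, reward all nodes of level $t=t_e$. Let $Y$ be a union of copies of an action in which all points pass test $e$, with $|Y|=t2^{-t}n_0$, and divide it into lists of length $t$.

The test nodes are the triples $(y,z,j)$. The links $\lk R$ and $\lk U$ shift the coordinates, $\lk J$ acts as $s_z$ in row $z$ (with $s_0=1$), and $\lk Q(y,0,j)=v(y,0,j)$ with $v$ as above. Let $\Theta=\{l:u_ly=y\}$. In the column of $\mathrm{stop}_l$, let the digits properly color the nontrivial cycles of $u_l$.

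No node is faulty, and $n_0\sum_{e\in\cH'}2^{-t_e}$ nodes are rewarded. Level $t$ has at most $\mathrm{poly}(t)\,2^{-t}n_0$ nodes, with labels of length $\mathrm{poly}(t)$, uniformly in $\cH'$.

\emph{Step 4: Finitely many colors.} Represent each node by a rectangle of points, using a horizontal and a vertical generator. Its lower left corner is its \emph{head}. The color of the head records which links exist, which walks must close, whether the node is rewarded, and whether it is a tree node of level $0$. The rewarded colors are those of rewarded heads.

The bottom row carries, on separate tracks, the label of the node and that of each neighbor, each followed by an end marker and blanks. The rectangle is the tableau of a fixed polynomial-time Turing machine, which accepts when these labels obey the rules and the record in the head is correct.

We color the tableau by Wang tiles, which also mark the four borders. A horizontal or vertical edge is \emph{active} if it crosses no marked border and the tiles at its ends match. The local rules require that all edges of a tile be active except across its borders, that unit squares close, and that the top row be accepting.

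Each link type is one more generator. A link is present when the heads at both ends declare it. Declared links must be present, and the recorded walks must exist and close. Labels are compared along the bottom rows. If a bottom cell has a nonblank symbol on the track of a link $s^{\pm1}$, then $s^{\pm1}$ must map it to a bottom cell with that symbol on its own-label track. Unless the symbol is the end marker, $s^{\pm1}$ must also commute there with the horizontal generator. Unused points have a blank tile.

Since $\sum_t\mathrm{poly}(t)2^{-t}<\infty$, there is an integer $C$ such that the structures of Step~3 need at most $Cn_0$ points. Add one last generator and a counter in $[C]$ to each color. Heads of level $0$ must have counter $1$, and the new generator must increment every counter smaller than $C$. This does not affect the tableaux.

To obtain the second claim, pad the structures of Step~3 to $n=Cn_0$ points, divide all points into counter paths starting at the heads of level $0$, and extend all partial injections to permutations.

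For the first claim, take any configuration. The \emph{territory} of a head is obtained by following active horizontal edges from it, and then active vertical edges. No active horizontal edge enters a head, and no active vertical edge enters a bottom cell. By injectivity, these paths never cycle, and distinct heads have disjoint territories. In a territory without defects, the closing of squares joins adjacent columns row by row. Such a territory is thus a rectangle holding an accepting computation.

Take the heads as nodes. Read each label from the bottom row, and use a malformed label if the territory contains a defect. A node is not faulty if its own territory and those of its neighbors have no defect. So there are $O(d)$ faulty nodes, and at most $d$ rewarded heads are lost. The counters give $n_0\le n/C+d$. The first claim now follows from~\eqref{eq:struct}.
\end{IEEEproof}

\subsection{Checks That Evaluate Words}

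Let $\cP=\{0,1,2\}$. Consider finitely many \emph{unknowns} $g$, each with a nonempty support $\cP_g\subset\cP$. An \emph{assignment} of size $n$ gives each $g$ a permutation of $[n]\times\cP$ that fixes all points outside $[n]\times\cP_g$. Words may also contain \emph{constants}, which are permutations of $\cP$ acting on the second coordinate. Let $\per_w(x)$ be the length of the cycle of $x$ under $w$.

\begin{prop}
\label{prop:words}
For all words $w_0,\dots,w_L$ and every $K>0$, there is a plain model with rational probabilities such that
\begin{equation}
\label{eq:words}
\Delta^*=a_0+\sup\ \frac1n\sum_{l=0}^L\ \sum_{x\in[n]\times\cP}\psi_l\big(\per_{w_l}(x)\big),
\end{equation}
where the supremum is over assignments of all sizes. Here $a_0$ is rational, each $\psi_l$ is positive, rational-valued and strictly decreasing, and $\psi_l(1)-\psi_l(2)\ge K\psi_0(1)$ for $l\ge1$.
\end{prop}

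\begin{IEEEproof}
\emph{Construction.} Create a \emph{master} class for each unknown $g$, with ports $(g,z)$, $z\in\cP_g$. Create three more master classes, each with a single port $(*,z)$, $z\in\cP$. Treat the identity $1$ as a symbol with empty support. For $g$ an unknown or $1$, let $\mu(g,z)=(g,z)$ if $z\in\cP_g$, and $\mu(g,z)=(*,z)$ otherwise.

Write each word as a product of at least two factors $\tau\bar g^{-1}g$, where $\tau$ is a constant and $g,\bar g$ are unknowns or $1$. Each factor has two \emph{slots}, holding $g$ and $\bar g$. For each slot $o$, create three classes $o,o',o''$, with ports indexed by $\cP$. All checks have two ports, and they are of two kinds.
\begin{itemize}
\item For each slot $o$ holding $g$, and each $z$, the path $(o,z),(o',z),(o'',z),\mu(g,z)$ is an \emph{arm}. Its three edges are checks on both sides. On each side, at most one of the three is disclosed, each with probability $\eta$.
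\item Let a factor $\tau\bar g^{-1}g$ of $w_l$ have slots $o_1$ and $o_2$, holding $g$ and $\bar g$. Let $o_3$ be the first slot of the factor applied next, cyclically. For each $z$, there are a channel check $\{(o_1,z),(o_2,z)\}$ and a source check $\{(o_2,z),(o_3,\tau z)\}$. These \emph{word checks} are each disclosed with probability $\eta_l\in(0,\eta]$.
\end{itemize}
Apart from the exclusion within an arm, all choices are independent. We choose distinct small rationals $p_c$ first. We then choose a rational $\eta$, small enough for Theorem~\ref{th:exact} and for the next step.

An interleaver $\pi$ induces permutations $\pi_o,\pi_{o'},\pi_{o''}$ of $[n]\times\cP$. It also induces a permutation $\pi_g$, through the ports $\mu(g,z)$. Setting $g=\pi_1^{-1}\pi_g$ defines an assignment, and every assignment arises in this way. Call $\pi$ \emph{aligned} if $\pi_o=\pi_{o'}=\pi_{o''}=\pi_g$ for each slot $o$ holding $g$.

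Identify source bits and channel bits through $\pi$. The checks then become the edges of a multigraph of bounded degree. By~\eqref{eq:psi}, $\Psi(\pi)$ is the expected number of components, in the graph of disclosed edges, that contain no disclosed bit.

\emph{Aligned interleavers are optimal.} In this step, constants depend only on the words. The rank of an edge set $F$, averaged over the disclosed bits, can be written as $\sum_{F'\subset F}u(F')$ by M\"obius inversion. Rank is additive over components, so $u(F)=0$ unless $F$ is connected. Also $|u(F)|\le|F|2^{|F|}$. We have
\[
\bE\rk(\pi_{S,T})=\sum_F\Pr\{F\subset\Lambda\}\,u(F),\qquad\Pr\{F\subset\Lambda\}\le\eta^{|F|}.
\]
The terms with $|F|=1$ do not depend on $\pi$. Two edges forming a path have $|u(F)|\le4p_1^2$, and two parallel edges have $|u(F)+1|\le4p_1^2$. Parallel edges join the same two classes. They can only be a source check and a channel check of arms, and both are disclosed with probability $\eta^2$.

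Let $f(\pi)$ be the number of source checks of arms that have no parallel edge. Then
\[
\Psi(\pi)=\mathrm{const}\cdot n-\eta^2f(\pi)+\mathrm{Rem}(\pi).
\]
An edge lies in at most $O(1)^j$ connected sets of $j$ edges. So changing $\pi$ at one bit changes $\mathrm{Rem}$ by $O(p_1^2\eta^2+\eta^3)$, and this bound adds over the changed bits.

If all three source checks of the arm of $o$ at $x$ have parallel edges, then $\pi_ox=\pi_{o'}x=\pi_{o''}x=\pi_gx$. Hence $\pi$ can be aligned, keeping its master classes, by changing at most $3f(\pi)$ bits. This increases $\Psi$ by at least $\eta^2f(\pi)\big(1-O(p_1^2+\eta)\big)\ge0$.

\emph{Value of an aligned interleaver.} Each arm is now a path with three doubled edges, of which at most two are disclosed. So an arm never connects its two ends. The word checks form disjoint cycles. If $w_l$ has $\ell$ slots, then each cycle of $w_l$ of length $j$ gives a cycle of $j\ell$ bits.

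A component that avoids these cycles lies within the arms of one master bit. The expected contribution of such components is $n$ times a rational constant.

Call a bit of a cycle \emph{clean} if it is undisclosed and is not connected to a disclosed bit within its arm. These events are independent, with positive rational probabilities $\beta_o$ that depend only on the slot. Put $y=\eta_l^{\ell}\prod_o\beta_o<1$, the product being over the slots of $w_l$.

On the infinite periodic path, start at a bit of slot $o$ and move forward until the first undisclosed edge. Let $\theta_o$ be the probability that this run is clean. It is rational, being the sum of finitely many rational geometric series. On a cycle of $j\ell$ bits, given that the preceding edge is undisclosed, the corresponding probability is $\theta_o+y^j(1-\theta_o)$. Indeed, the two outcomes differ only when the run on the path completes $j$ clean periods, crosses the next edge, and then fails.

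Count each clean component by the undisclosed edge that precedes it, and add $y^j$ for the full cycle. The expected number of clean components is
\[
y^j+j(1-\eta_l)\sum_o\big(\theta_o+y^j(1-\theta_o)\big).
\]
Per point of the cycle of $w_l$, this is a rational constant plus
\[
\psi_l(j)=y^j\Big(\frac1j+(1-\eta_l)\sum_o(1-\theta_o)\Big).
\]
Theorem~\ref{th:exact} now gives~\eqref{eq:words}. Take $\eta_l=\eta$ for $l\ge1$. Since $\psi_0(1)\le(1+\ell)\eta_0^{\ell}$, a small rational $\eta_0$ gives the last assertion.
\end{IEEEproof}

\subsection{End of Proof}

Take the local system of Proposition~\ref{prop:local}. We express conjunctions through noncommuting permutations, as in~\cite{barrington}. Each generator becomes an unknown with support $\{0\}$, and so defines a permutation of $[n]$. For a word $u$ in the generators, the word
\[
\hat u=u\cdot(01)u(01)\cdot(02)u(02)
\]
maps $(i,z)$ to $(ui,z)$. For each allowed view $\gamma$, add an unknown $g_\gamma$ with support $\{0,1\}$. Write $g_\gamma'=(02)g_\gamma(02)$ and $g_\gamma''=(12)g_\gamma(12)$. Let the conditions $w_1=1,\dots,w_L=1$ be the following equations:
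\begin{enumerate}
\item[(E1)] $g_\gamma^2=1$, \ $g_\gamma(01)=(01)g_\gamma$, \ and $g_\gamma g_\gamma'g_\gamma=g_\gamma''$;
\item[(E2)] $\prod_\gamma g_\gamma=(01)$;
\item[(E3)] $g_\gamma$ commutes with $\hat u^{-1}g_{\bar\gamma}'\hat u$ whenever $u\in\cU$ and $\gamma(u)\ne\bar\gamma(\emptyset)$;
\item[(E4)] $g_\gamma$ commutes with every word of $\Rel(\gamma)$.
\end{enumerate}
Let $w_0=(01)\prod g_\gamma$, the product being over the views whose color $\gamma(\emptyset)$ is rewarded.

Given a configuration without defects, let $g_\gamma$ swap $(i,0)$ and $(i,1)$ when $i$ has view $\gamma$, and fix all other points. All the equations hold. On $\{i\}\times\cP$, the word $w_0$ is the identity if $i$ is rewarded, and a transposition otherwise.

Conversely, take an assignment with $d$ pairs $(l,x)$ such that $l\ge1$ and $w_lx\ne x$. For all but $O(d)$ indices $i$, the equations hold at every point within a fixed distance of $\{i\}\times\cP$. Consider such an index, and write $g_\gamma(i,0)=(i',z)$. By the first two equations of (E1), $g_\gamma$ exchanges $(i,0)$ with $(i',z)$, and $(i,1)$ with $(i',1-z)$. So $g_\gamma g_\gamma'g_\gamma(i,0)$ equals $(i,0)$ if $z=0$, and $(i,2)$ if $z=1$. But $g_\gamma''(i,0)$ has first coordinate $i'$. Hence $i'=i$, and $g_\gamma$ acts on $\{i\}\times\cP$ as the identity or as $(01)$. In the second case, call $\gamma$ \emph{present} at $i$.

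By (E2), some $\gamma$ is present at $i$. Choose one, and give $i$ the color $\gamma(\emptyset)$. Color the exceptional indices arbitrarily. Since $(01)$ and $(12)$ do not commute, (E3) shows that, for all but $O(d)$ indices, any view present at $i$ is the actual view of $i$. In particular it is unique. Then (E4), evaluated at $(i,1)$, shows that the words of $\Rel(\gamma)$ fix $i$.

The configuration thus has $O(d)$ defects, and hence at most $\alpha n+O(d)$ rewarded points. Moreover, $w_0$ acts as described above for all but $O(d)$ indices. These constants depend only on the local system. Put
\[
a_1=3\sum_{l\ge1}\psi_l(1)+\psi_0(1)+2\psi_0(2),\qquad b_1=2\big(\psi_0(1)-\psi_0(2)\big)>0 .
\]
The double sum in~\eqref{eq:words} is at most
\[
(a_1+b_1\alpha)\,n+O(d)\,\psi_0(1)-Kd\,\psi_0(1).
\]
For $K$ large, this is at most $(a_1+b_1\alpha)n$. Configurations without defects approach this bound. Therefore
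\[
\Delta^*=a_0+a_1+\frac{b_1}C\sum_{e\in\cH}2^{-t_e}.
\]
If $\cH$ is not computable, the last sum is not a dyadic rational. Its binary digits, and hence $\cH$, can then be computed from approximations of $\Delta^*$. \hfill$\blacksquare$

%======================================================================
\section{Application and Discussion}
\label{sec:disc}

Suppose that the two side informations are degraded in some order, and likewise the two channel outputs. Three of the four cases have a single-letter region~\cite[Props.~1 and~2]{vps}. Plain models belong to the fourth case, where Eve has the better side information and Bob has the better channel. By Corollary~\ref{cor}, no finite-letter theorem covers this case.

The failure of outer bounds is not confined to the point $(k,D)=(1,0)$. Let $\Delta^*(k,D)$ be the largest achievable equivocation in the halting model. Let $\Delta_{\mathrm{out}}(k,D)$ be an upper bound on it that an algorithm can approximate from above at rational points. Its infimum over rational $k>1$ and $D>0$ is upper semicomputable, and so exceeds $\Delta^*$ by some $\epsilon>0$. Since $\cR^*$ is closed, $\Delta^*(k,D)$ tends to $\Delta^*$ as $(k,D)$ decreases to $(1,0)$. The bound is thus loose by at least $\epsilon/2$ at all such points close enough to $(1,0)$.

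The alphabets of the construction are very large, and nothing is claimed about binary or Gaussian models. We have determined the possible Turing degrees of $\Delta^*$, but not the exact set of its values. In particular, we do not know whether every nonnegative lower semicomputable number occurs.

\begin{thebibliography}{99}

\bibitem{shannon} C.~E. Shannon, ``Communication theory of secrecy systems,'' \emph{Bell Syst. Tech. J.}, vol.~28, 1949.

\bibitem{wyner} A.~D. Wyner, ``The wire-tap channel,'' \emph{Bell Syst. Tech. J.}, vol.~54, 1975.

\bibitem{ck} I.~Csisz\'ar and J.~K\"orner, ``Broadcast channels with confidential messages,'' \emph{IEEE Trans. Inf. Theory}, vol.~24, 1978.

\bibitem{vp} J.~Villard and P.~Piantanida, ``Secure lossy source coding with side information at the decoders,'' arXiv:1009.3891.

\bibitem{merhav} N.~Merhav, ``Shannon's secrecy system with informed receivers and its application to systematic coding for wiretapped channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, 2008.

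\bibitem{vps} J.~Villard, P.~Piantanida, and S.~Shamai, ``Secure lossy source-channel wiretapping with side information at the receiving terminals,'' in \emph{Proc. ISIT}, 2011, arXiv:1105.4555.

\bibitem{vps2} J.~Villard, P.~Piantanida, and S.~Shamai, ``Secure transmission of sources over noisy channels with side information at the receivers,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014, arXiv:1201.2315.

\bibitem{epg} D.~Elkouss and D.~P\'erez-Garc\'ia, ``Memory effects can make the transmission capability of a communication channel uncomputable,'' arXiv:1601.06101.

\bibitem{bsp} H.~Boche, R.~F. Schaefer, and H.~V. Poor, ``Shannon meets Turing: Non-computability and non-approximability of the finite state channel capacity,'' arXiv:2008.13270.

\bibitem{li} C.~T. Li, ``Undecidability of network coding, conditional information inequalities, and conditional independence implication,'' arXiv:2205.11461.

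\bibitem{qcap} ``The uncomputability of quantum capacity,'' preprint, arXiv:2612.19998.

\bibitem{gnet} ``The uncomputability of Gaussian network capacity,'' preprint, arXiv:2612.51166.

\bibitem{bclv} L.~Bowen, M.~Chapman, A.~Lubotzky, and T.~Vidick, ``The Aldous--Lyons conjecture I: Subgroup tests,'' arXiv:2408.00110.

\bibitem{bcv} L.~Bowen, M.~Chapman, and T.~Vidick, ``The Aldous--Lyons conjecture II: Undecidability,'' arXiv:2501.00173.

\bibitem{mip} Z.~Ji, A.~Natarajan, T.~Vidick, J.~Wright, and H.~Yuen, ``$\mathrm{MIP}^*=\mathrm{RE}$,'' arXiv:2001.04383.

\bibitem{marton} K.~Marton, ``A simple proof of the blowing-up lemma,'' \emph{IEEE Trans. Inf. Theory}, vol.~32, 1986.

\bibitem{fkn} E.~Friedgut, G.~Kalai, and A.~Naor, ``Boolean functions whose Fourier transform is concentrated on the first two levels,'' \emph{Adv. Appl. Math.}, vol.~29, 2002.

\bibitem{efky} D.~Ellis, E.~Friedgut, G.~Kindler, and A.~Yehudayoff, ``Geometric stability via information theory,'' arXiv:1510.00258.

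\bibitem{montanari} A.~Montanari, ``Estimating random variables from random sparse observations,'' \emph{Eur. Trans. Telecommun.}, vol.~19, 2008.

\bibitem{blr} M.~Blum, M.~Luby, and R.~Rubinfeld, ``Self-testing/correcting with applications to numerical problems,'' \emph{J. Comput. Syst. Sci.}, vol.~47, 1993.

\bibitem{robinson} R.~M. Robinson, ``Undecidability and nonperiodicity for tilings of the plane,'' \emph{Invent. Math.}, vol.~12, 1971.

\bibitem{hm} M.~Hochman and T.~Meyerovitch, ``A characterization of the entropies of multidimensional shifts of finite type,'' \emph{Ann. of Math.}, vol.~171, 2010.

\bibitem{barrington} D.~A. Barrington, ``Bounded-width polynomial-size branching programs recognize exactly those languages in $\mathrm{NC}^1$,'' \emph{J. Comput. Syst. Sci.}, vol.~38, 1989.

\end{thebibliography}

\end{document}
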